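\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\fb{\mathfrak{b}}
\newcommand\Tr{\operatorname{Tr}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[Neumann--Poincar\'e eigenvalues of plane curves]{On the eigenvalues of the Neumann--Poincar\'e operator on plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast the eigenvalues $\pm\lambda_n$ of the Neumann--Poincar\'e operator of a plane curve can tend to zero. We first prove that $\lambda_n\geq (c\lambda_1)^{12n}$, where $c>0$ is an absolute constant. Hence the decay is never super-exponential, unless the curve is a circle. We then compare the operator with a Hankel form on the Bergman space, and control the difference by trace estimates for Toeplitz operators. For every $\alpha>0$, this gives explicit asymptotics $\lambda_n\sim Cn^{-\alpha}$ for $C^1$ curves with finitely many logarithmic corners. These results answer two questions of Miyanishi and Rozenblum.
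\end{abstract}
\maketitle

\section{Introduction}

The Neumann--Poincar\'e operator lies at the origin of the theory of integral equations. Its spectrum plays a role in potential theory, in quasiconformal mapping and in the theory of plasmon resonances. Accounts of the subject can be found in \cite{KPS, AKMP}. For sufficiently smooth surfaces in $\RR^3$, Miyanishi \cite{Miy} proved a Weyl law with a positive constant. So there is a cut-off: the eigenvalues never decay faster than $n^{-1/2}$. In the plane, the decay improves with the smoothness of the curve. Polynomial upper bounds were obtained by Miyanishi and Suzuki \cite{MS}, by Jung and Lim \cite{JL}, and by Fukushima, Kang and Miyanishi \cite{FKM}. For analytic curves, Ando, Kang and Miyanishi \cite{AKM} obtained an exponential upper bound. In the opposite direction, Shapiro \cite{Sha} showed that the operator has finite rank only for circles (see also \cite{KPS}).

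Miyanishi and Rozenblum \cite[Section 1]{MR} drew attention to two open questions. Is there a cut-off in the plane, or can the eigenvalues decay super-exponentially? Can one find the asymptotics of the eigenvalues for some curve which is not a M\"obius image of an ellipse? We know of no earlier solution to either question, and we answer both.\\

Let $\Gamma\subset\CC$ be a Jordan curve with interior $\Omega_i$ and exterior $\Omega_e$. If $\Gamma$ is of class $C^1$, with outer normal $\mathbf n$, the Neumann--Poincar\'e operator
$$
Kg(z)=\frac1{2\pi}\,\mathrm{p.v.}\int_\Gamma\frac{\langle \zeta-z,\mathbf n(\zeta)\rangle}{|\zeta-z|^2}\,g(\zeta)\,|d\zeta|
$$
is compact on $H^{1/2}(\Gamma)$. Apart from $1/2$, its nonzero eigenvalues come in pairs $\pm\lambda_n$, with $\lambda_1\geq\lambda_2\geq\cdots$. For a real function $u$ on $\Gamma$, let $E_i(u)$ and $E_e(u)$ be the Dirichlet integrals of its harmonic extensions to $\Omega_i$ and $\Omega_e$. Let $\mathcal E$ be the space of those $u$ for which they are finite, modulo constants. Poincar\'e's variational principle (see \cite{KPS}) reads
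\begin{equation}\label{poincare}
\lambda_n=\sup_{V\subset\mathcal E,\ \dim V=n}\ \inf_{u\in V\setminus\{0\}}\ \frac{E_e(u)-E_i(u)}{2\,(E_e(u)+E_i(u))}.
\end{equation}
This formula makes sense for every quasicircle, and we take it as the definition of $\lambda_n$. We have $\lambda_1=0$ if and only if $\Gamma$ is a circle. For the ellipse $\{z+q/z:\ |z|=1\}$, $0<q<1$, we have $\lambda_n=q^n/2$.

Our first result says that, up to constants, no curve beats the ellipse.

\begin{thm}\label{main1}
There is an absolute constant $c>0$ such that, for every quasicircle $\Gamma$,
$$
\lambda_n\geq (c\lambda_1)^{12n},\qquad n\geq1.
$$
In particular, if $\displaystyle\liminf_{n\to\infty}\lambda_n^{1/n}=0$, then $\Gamma$ is a circle.
\end{thm}

Together with \cite{AKM}, this gives $\log(1/\lambda_n)\asymp n$ for every analytic curve other than a circle. The theorem is also a stable form of Shapiro's result: if $\lambda_n\leq\varepsilon^n$ for a single index $n$, then $\lambda_1\lesssim\varepsilon^{1/12}$. We do not claim that the number $12$ is optimal, and we do not determine the exact exponential rate for analytic curves.\\

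We turn to the second question. Fix $\alpha>0$ and put $\ell(r)=(\log (1/r))^{-\alpha}$. Let $\Gamma$ be a $C^1$ Jordan curve, with positively oriented arc length parametrization $\gamma$, and write $\gamma'=e^{i\theta}$. We say that $\Gamma$ has \emph{logarithmic corners of order $\alpha$} if $\theta$ is $C^\infty$ outside finitely many points $s_1,\dots,s_J$ and if, for some real numbers $\kappa_j^\pm$ and all $k\geq1$,
\begin{equation}\label{corner}
\theta(s_j+s)-\theta(s_j)=(\kappa_j^\pm+o(1))\,\ell(|s|),\qquad
\theta^{(k)}(s_j+s)=o\big(|s|^{-k}\ell(|s|)\big),\qquad s\to0^\pm.
\end{equation}
We put $\kappa_j=\kappa_j^+-\kappa_j^-$. Thus, seen at scale $r$, the curve has a corner of angle about $\kappa_j\ell(r)$ at $\gamma(s_j)$.

\begin{thm}\label{main2}
Suppose that $\Gamma$ has logarithmic corners of order $\alpha$, and let $p=1/\alpha$. Then
$$
\lim_{n\to\infty}n\lambda_n^{p}=\frac1{2\pi}\int_\RR\Big(\frac{\xi}{2\sinh\pi\xi}\Big)^pd\xi\ \sum_{j=1}^J|\kappa_j|^p.
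$$
\end{thm}

For instance, $\lambda_n\sim\frac1{8\pi n}\sum_j|\kappa_j|$ when $\alpha=1$.\\

Our model is the work of Bourass, El-Fallah, Marrhich and Naqos \cite{BEMN} on Hankel operators on Bergman spaces. They dominate the operator by a Toeplitz operator and estimate traces by sums over a lattice. They then isolate a model operator, up to a remainder which decays twice as fast, and conclude by asymptotic orthogonality. We prove Theorem \ref{main2} along these lines, with a Beltrami coefficient in place of the derivative of the symbol. The result is an analogue of those of Pushnitski and Yafaev \cite{PY1,PY2} for Hankel operators with logarithmic singularities.

Theorem \ref{main1} corresponds to the cut-off theorem of \cite{BEMN}. As there, we bound the spectrum from below by an invariant derivative, which is now the Schwarzian derivative of the Riemann map $f$. However, trace inequalities for convex functions do not see the exponential scale, so the proof needs another argument. We show that one very small eigenvalue forces both $f$ and a high power of $f$ to be very close to rational functions with few poles, and that this is impossible. The Wronskian used in this step is borrowed from the proof of the Mason--Stothers theorem. The idea that very good rational approximation propagates outside small sets goes back to Gonchar \cite{Gon}.\\

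Section 2 gathers the notation and the known results that we use. Section 3 contains the comparison with Toeplitz operators and the trace estimates. Theorem \ref{main1} is proved in Section 4 and Theorem \ref{main2} in Section 5. We end with an explicit example.

We write $a\lesssim b$ when $a\leq Cb$ for a constant $C$ which does not depend on the variables at hand, and $a\asymp b$ when also $b\lesssim a$. The value of $C$ may vary from line to line. Area measure is denoted by $dA$.

\section{Preliminaries}

\subsection{Bilinear forms}\label{forms}
For a bounded operator $T$ we put $s_{n+1}(T)=\inf\{\|T|_V\|:\ \operatorname{codim}V\leq n\}$ and $n(t,T)=\#\{k:\ s_k(T)>t\}$. If $T$ is compact, the $s_n(T)$ are its singular values.

Let $\fb$ be a bounded symmetric bilinear form on a complex Hilbert space. Then $\fb(x,y)=\langle x,By\rangle$ for an antilinear operator $B$. This operator is self-adjoint for the real inner product $\Re\langle\cdot,\cdot\rangle$, and it anticommutes with multiplication by $i$. Its spectrum is therefore symmetric. It follows that the max--min values of $\Re\fb(x,x)/\|x\|^2$, taken over real subspaces, are the numbers $s_n(\fb):=s_n(B^2)^{1/2}$. We write $n(t,\fb)$ for their counting function.

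\subsection{The Grunsky operator}
We refer to \cite[Chapters 3 and 9]{Pom} for the facts recalled here. Let $\Sigma_0$ be the class of univalent functions
$$
f(z)=z+\frac{b_1}z+\frac{b_2}{z^2}+\cdots,\qquad |z|>1.
$$
The area theorem $\sum j|b_j|^2\leq1$ gives $|b_1|\leq1$ and
\begin{equation}\label{area}
|f(z)-z|\leq1,\qquad |z|\geq2.
\end{equation}
Write $\log\frac{f(z)-f(w)}{z-w}=-\sum_{j,k\geq1}c_{jk}z^{-j}w^{-k}$. The Grunsky operator is the symmetric matrix $G=(\sqrt{jk}\,c_{jk})$. It is a contraction on $\ell^2$, and $\|G\|<1$ when $f$ maps onto the exterior of a quasicircle. If $P$ is a polynomial, expanding it in Faber polynomials shows that
\begin{equation}\label{faber}
P(f(z))=\sum_{k=0}^{\deg P}q_kz^k+\sum_{j\geq1}r_jz^{-j},\qquad (\sqrt j\,r_j)_{j\geq1}=Gx_P,\quad\text{where } x_P=(\sqrt k\,q_k)_{k\geq1}.
\end{equation}

The next lemma is classical (see Schiffer \cite{Sch}). Since its proof is short, we recall it.

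\begin{lem}\label{schiffer}
If $f\in\Sigma_0$ maps $\{|z|>1\}$ onto the exterior of a quasicircle $\Gamma$, then $2\lambda_n=s_n(G)$.
\end{lem}
\begin{proof}
Put $Bx=\overline{Gx}$. Let $P$ be a polynomial, $u=\Re P$ and $x=x_P$. Green's formula gives $E_i(u)=\pi(\|x\|^2-\|Bx\|^2)$. On the unit circle, $u\circ f$ equals $\Re\sum_{k\geq1}(\overline{q_k}+r_k)z^{-k}$ up to a constant, so $E_e(u)=\pi\|x+Bx\|^2$. Real parts of polynomials are dense in $\mathcal E$, and $\|B\|<1$. Hence $x\mapsto u$ extends to an isomorphism of real Hilbert spaces. With $y=(I+B)^{1/2}x$, the quotient in \eqref{poincare} becomes $\Re\langle y,By\rangle/(2\|y\|^2)$. We conclude by Section \ref{forms}.
\end{proof}

Let $S_f$ be the Schwarzian derivative of $f$ and let $\sigma_f(a)=(|a|^2-1)^2|S_f(a)|$. If $\sup\sigma_f=2k<2$, then $f$ has a quasiconformal extension with dilatation at most $k$, by Ahlfors and Weill \cite{AW}. In that case $\|G\|\leq k$, by K\"uhnau's form of the Grunsky inequalities. Since $\|G\|\leq1$ in any case, we always have
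\begin{equation}\label{schwarzian}
s_1(G)\leq\frac12\sup_{|a|>1}\sigma_f(a).
\end{equation}

\subsection{Three known results}
The first one is Cartan's lemma \cite[Chapter I]{Lev}.

\begin{lem}\label{cartan}
Let $a_1,\dots,a_N\in\CC$ and $\eta>0$. There are finitely many pairwise disjoint closed discs, whose radii have sum at most $2\eta$, such that $\prod_k|z-a_k|\geq(\eta/e)^N$ for every $z$ which is not interior to one of them.
\end{lem}

The discs are not disjoint in the usual statement. To make them so, one repeatedly replaces two discs which meet by a single disc containing both, of radius at most the sum of their radii.

The second one is a case of the Weyl law of Birman and Solomyak \cite{BS}; see also \cite{PY1}. We put $D=-i\,d/dx$.

\begin{thm}\label{weyl}
Let $a\geq0$ be a smooth function on $\RR$ which vanishes near $-\infty$ and equals $\xi^{-1/p}$ near $+\infty$. Let $b\geq0$ be a Schwartz function. Then
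$$
\lim_{t\to0^+}t^p\,n\big(t,\ b^{1/2}(x)\,a(D)\,b^{1/2}(x)\big)=\frac1{2\pi}\int_\RR b^p\,dx.
$$
\end{thm}

The third one is Pushnitski's theorem on asymptotic orthogonality \cite[Theorem 2.2]{Pus}; see also the appendix of \cite{BEMN}.

\begin{thm}\label{orth}
Let $H_1,\dots,H_J$ be compact operators such that $t^pn(t,H_j)\to L_j<\infty$ as $t\to0^+$. Suppose that, for $i\neq j$, the singular values of $H_i^*H_j$ and $H_iH_j^*$ are $o(n^{-2/p})$. Then $t^pn(t,\sum_jH_j)\to\sum_jL_j$.
\end{thm}

\section{Trace estimates}

Let $\Pi=\{z=x+iy:\ y>0\}/2\pi\ZZ$, and let $A^2$ be the space of square integrable holomorphic functions on $\Pi$. We regard $\phi\in A^2$ as the differential $\phi\,dz$, so that its norm is conformally invariant. The map $z\mapsto e^{iz}$ then identifies $A^2$ with the Bergman space of the unit disc. For a bounded function $w\geq0$, the Toeplitz operator $T_w$ is defined by
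$$
\langle T_w\phi,\phi\rangle=\int_\Pi w|\phi|^2dA.
$$

Let $F$ be a quasiconformal homeomorphism from the cylinder $\CC/2\pi\ZZ$, completed by its two ends, onto the sphere. Suppose that it maps the real axis onto $\Gamma$ and $\Pi$ into $\Omega_i$. Let $\mu=\overline\partial F/\partial F$, and define on $\Pi$
$$
\nu(z)=\mu(z)-\overline{\mu(\overline z)},\qquad \mu_*(z)=|\mu(z)|+|\mu(\overline z)|.
$$
For $u\in\mathcal E$, let $U$ be the harmonic extension of $u\circ F$ to $\Pi$ with finite Dirichlet integral, and put $\phi=2\partial U$. Dirichlet integrals are quasi-invariant under $F$. Hence $u\mapsto\phi$ is a real linear isomorphism of $\mathcal E$ onto $A^2$.

\begin{prop}\label{linear}
There is a constant $C$, depending only on $\|\mu\|_\infty$, such that
\begin{align*}
\Big|E_e(u)-E_i(u)-2\Re\int_\Pi\nu\phi^2dA\Big|&\leq C\langle T_{\mu_*^2}\phi,\phi\rangle,\\
\big|E_e(u)+E_i(u)-2\|\phi\|^2\big|&\leq C\langle T_{\mu_*}\phi,\phi\rangle.
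\end{align*}
\end{prop}
\begin{proof}
For a real function $V$ on $\Pi$, the Dirichlet integral of $V\circ F^{-1}$ is $\int_\Pi\langle\mathcal A\nabla V,\nabla V\rangle dA$, where the symmetric matrix $\mathcal A$ is given by
$$
\langle\mathcal A\nabla V,\nabla V\rangle=\frac{|\overline\psi-\mu\psi|^2}{1-|\mu|^2}=|\psi|^2-2\Re(\mu\psi^2)+O(|\mu|^2|\psi|^2),\qquad\psi=2\partial V.
$$
In particular $\mathcal A\gtrsim I$ and $\|\mathcal A-I\|\lesssim|\mu|$. Since $U$ is harmonic, Dirichlet's principle gives
$$
E_i(u)=\int_\Pi\langle\mathcal A\nabla U,\nabla U\rangle dA+\inf_v\int_\Pi\big(2\langle(\mathcal A-I)\nabla U,\nabla v\rangle+\langle\mathcal A\nabla v,\nabla v\rangle\big)dA,
$$
where $v$ runs over the functions of finite energy which vanish on the real axis. The infimum is at most $0$. By the Cauchy--Schwarz inequality it is at least $-C\int_\Pi|\mu|^2|\phi|^2dA$. Therefore
$$
E_i(u)=\|\phi\|^2-2\Re\int_\Pi\mu\phi^2dA+O\Big(\int_\Pi|\mu|^2|\phi|^2dA\Big).
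$$
In the lower half of the cylinder, the harmonic extension is $U(\overline z)$, and $\phi$ is replaced by $\overline{\phi(\overline z)}$. So the same formula holds for $E_e(u)$, with $\overline{\mu(\overline z)}$ in place of $\mu(z)$. It remains to subtract and to add the two formulas.
\end{proof}

Let $(\Delta_k)$ be the partition of $\Pi$ formed by the set $\{y>\pi\}$ and by the rectangles obtained by cutting each band $\{2^{-l}\pi<y\leq2^{1-l}\pi\}$, $l\geq1$, vertically into $2^l$ equal parts. Let $w_k$ be the essential supremum of $w$ on $\Delta_k$. The following estimate is a truncated form of Luecking's criterion \cite{Lue}.

\begin{lem}\label{trace}
For $0<q\leq1$ and $t>0$,
$$
\Tr\big((T_w-t)_+^q\big)\leq C_q\sum_{w_k>t}w_k^q.
$$
\end{lem}
\begin{proof}
The image of $\Delta_k$ in the unit disc lies in a hyperbolic disc of fixed radius. The Toeplitz operator of such a disc has eigenvalues $\rho^{2j}$, $j\geq1$, for a fixed $\rho<1$. Hence $\Tr (T_{\mathbf 1_{\Delta_k}}^q)\leq C_q$. Now $T_w-t\leq\sum_{w_k>t}w_kT_{\mathbf 1_{\Delta_k}}$. The result follows from the min--max principle and from the subadditivity of $T\mapsto\Tr (T^q)$ on positive operators.
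\end{proof}

Fix $p>0$. We call $w$ \emph{negligible} if $\#\{k:\ w_k>t\}=o(t^{-p})$ as $t\to0^+$. A sum of two negligible functions is negligible. We shall use twice the following remark: if $a_k\geq0$ and $0<q<p$, then
\begin{equation}\label{sum}
a_k=o(k^{-1/p})\quad\Longrightarrow\quad\sum_{a_k>t}(a_k/t)^q=o(t^{-p}).
\end{equation}
Indeed, the sum only involves indices $k\leq N$ with $N=o(t^{-p})$, so it is $O(t^{-q}N^{1-q/p})$. Lemma \ref{trace} and \eqref{sum}, applied to the decreasing rearrangement of $(w_k)$, show that
\begin{equation}\label{negl}
w\text{ negligible}\quad\Longrightarrow\quad n(t,T_w)=o(t^{-p}).
\end{equation}

\begin{thm}\label{transfer}
Suppose that $\mu_*^2$ is negligible. Let $\fb$ be a bounded symmetric bilinear form on $A^2$ such that, for some negligible $w$,
$$
\Big|\int_\Pi\nu\phi^2dA-\fb(\phi,\phi)\Big|\leq\langle T_w\phi,\phi\rangle,\qquad\phi\in A^2.
$$
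If $t^pn(t,\fb)\to L<\infty$ as $t\to0^+$, then $n\lambda_n^p\to2^{-p}L$.
\end{thm}
\begin{proof}
Fix $\delta\in(0,1)$. For each $t>0$, only finitely many of the numbers $(\mu_*)_k$ exceed $t$. So $T_{\mu_*}$ is compact, by Lemma \ref{trace}. By Proposition \ref{linear} and \eqref{negl}, there is a subspace of codimension $o(t^{-p})$ on which
$$
|E_e-E_i-2\Re\fb(\phi,\phi)|\leq\delta t\|\phi\|^2\quad\text{and}\quad\big|E_e+E_i-2\|\phi\|^2\big|\leq\delta\|\phi\|^2.
$$
On this subspace, the quotient in \eqref{poincare} exceeds $t$ if $\Re\fb(\phi,\phi)>(2+2\delta)t\|\phi\|^2$. It can exceed $t$ only if $\Re\fb(\phi,\phi)>(2-2\delta)t\|\phi\|^2$. By Section \ref{forms},
$$
n((2+2\delta)t,\fb)-o(t^{-p})\leq\#\{n:\ \lambda_n>t\}\leq n((2-2\delta)t,\fb)+o(t^{-p}).
$$
We multiply by $t^p$, let $t\to0$, and then let $\delta\to0$.
\end{proof}

\section{The cut-off}

In this section all constants are absolute. Theorem \ref{main1} will follow from the next result, in which nothing is assumed about the boundary of the image of $f$.

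\begin{thm}\label{grunsky}
There is $c_0\in(0,1)$ such that, for every $f\in\Sigma_0$,
$$
s_{n+1}(G)\geq(c_0|b_1|)^{12n+3},\qquad n\geq1.
$$
\end{thm}

We fix $n\geq1$ and put $m=3n+1$. The first step converts a small singular value into simultaneous rational approximations of $f$ and $f^m$.

\begin{lem}\label{approx}
Suppose that $s_{n+1}(G)<\varepsilon\leq1$. There are a function $v$, holomorphic in $1<|z|<\infty$, and polynomials $A_0,A_1,A_m$, such that $\max_{|z|=3}|v|=1$ and, for $l\in\{0,1,m\}$,
$$
\deg A_l\leq3n+l,\qquad |A_l|\leq C^n\ \text{ on }|z|\leq6,\qquad|f^lv-A_l|\leq C^n\varepsilon\ \text{ on }|z|\geq2.
$$
\end{lem}
\begin{proof}
Let $V\subset\ell^2$ be a subspace of codimension at most $n$ with $\|G|_V\|\leq\varepsilon$. For a polynomial $P$, put $P_l(\zeta)=\zeta^lP(\zeta)$. The three requirements $x_{P_l}\in V$, $l\in\{0,1,m\}$, amount to at most $3n$ linear conditions on $P$. So they are met by some $P\neq0$ of degree at most $3n$. Put $v=P\circ f$, and normalize $P$ so that $\max_{|z|=3}|v|=1$.

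Expand $f^lv=P_l\circ f$ as in \eqref{faber}, and let $A_l=\sum_kq_kz^k$ be its polynomial part. By \eqref{area}, $|f|\leq4$ on $|z|=3$. Parseval's formula on this circle gives $\sum_k9^k|q_k|^2\leq16^l$. It follows that $|A_l|\leq C^n$ on $|z|\leq6$, and that $\|x_{P_l}\|\leq4^l$. Finally, for $|z|\geq2$,
$$
|f^lv-A_l|\leq\sum_{j\geq1}|r_j|2^{-j}\leq\|Gx_{P_l}\|\leq4^l\varepsilon.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{grunsky}]
We may suppose that $b_1\neq0$. Put $\eta=|b_1|/200$ and $\varepsilon=(\eta/C_1)^{12n+3}$, where $C_1$ is a large absolute constant. We assume that $s_{n+1}(G)<\varepsilon$ and look for a contradiction. Let $v,A_0,A_1,A_m$ be given by Lemma \ref{approx}.

\smallskip
\emph{Step 1: two small Wronskians.} Consider
\begin{align*}
W&=A_m'A_1A_0-mA_mA_1'A_0+(m-1)A_mA_1A_0',\\
Z&=A_m'A_0-A_mA_0'-m\frac{f'}fA_mA_0.
\end{align*}
Both expressions vanish identically if each $A_l$ is replaced by $f^lv$. By Cauchy's estimates, the bounds of Lemma \ref{approx} also hold for the first derivatives on the annulus $3\leq|z|\leq5$. Moreover $f'/f$ is bounded there, by \eqref{area}. Hence $|W|+|Z|\leq C^n\varepsilon$ on this annulus. Since $W$ is a polynomial, the maximum principle gives
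\begin{equation}\label{Wsmall}
|W|\leq C^n\varepsilon\quad\text{on the whole disc }|z|\leq5.
\end{equation}

\emph{Step 2: a lower bound for the denominators.} The polynomial $A=A_0A_1A_m$ has degree at most $12n+2$. Choose $z_0$ with $|z_0|=3$ and $|v(z_0)|=1$. Since $|f(z_0)|\geq2$, we have $|A(z_0)|\geq1/8$ if $C_1$ is large.

Let $a$ be a zero of $A$ and let $|z|\leq5$. If $|a|>10$, then $|z-a|\geq|z_0-a|/3$. If $|a|\leq10$, then $|z_0-a|\leq13$. We apply Lemma \ref{cartan} to the zeros of the second kind. We obtain disjoint closed discs $D_j$, whose radii have sum at most $2\eta$, such that
\begin{equation}\label{Abig}
|A(z)|\geq\frac18\Big(\frac\eta{36}\Big)^{12n+2}\quad\text{if }|z|\leq5\text{ and $z$ is interior to no }D_j.
\end{equation}
As $4\eta<1$, some circle $|z|=\rho$ with $3\leq\rho\leq4$ meets none of the discs. From now on we keep only the discs which lie inside this circle. Their interiors contain all the zeros of $A$ in $|z|\leq\rho$.

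We divide $W$ by $A$, and $Z$ by $A_mA_0=A/A_1$. If $C_1$ is large enough, Step 1 and \eqref{Abig} give
\begin{align}
\Big|\frac{A_m'}{A_m}-m\frac{A_1'}{A_1}+(m-1)\frac{A_0'}{A_0}\Big|&\leq\eta\quad\text{on each }\partial D_j,\label{small1}\\
\Big|\frac{A_m'}{A_m}-\frac{A_0'}{A_0}-m\frac{f'}f\Big|&\leq\eta\quad\text{on }|z|=\rho.\label{small2}
\end{align}

\emph{Step 3: counting zeros.} Let $N_l(j)$ be the number of zeros of $A_l$ in $D_j$. Integrating \eqref{small1} along $\partial D_j$, we see that the integer $N_m(j)-mN_1(j)+(m-1)N_0(j)$ has modulus less than $1$. Hence
$$
d_j:=N_m(j)-N_0(j)=m\,(N_1(j)-N_0(j)).
$$
Thus $d_j$ is a multiple of $m$. But $d_j\geq-\deg A_0\geq-3n>-m$, and so $d_j\geq0$.

The function $f$ has no zeros in $|z|\geq2$, and $f'/f=z^{-1}-2b_1z^{-3}+O(z^{-4})$ at infinity. So the numbers $t_k=\frac1{2\pi i}\int_{|z|=\rho}z^k\frac{f'}{f}\,dz$ are
$$
t_0=1,\qquad t_1=0,\qquad t_2=-2b_1.
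$$
We integrate \eqref{small2} against $z^k$. Summing over the zeros in $|z|<\rho$, with multiplicities, we get
\begin{equation}\label{moments}
\Big|\sum_{A_m(a)=0}a^k-\sum_{A_0(a)=0}a^k-mt_k\Big|\leq4^{k+1}\eta,\qquad k=0,1,2.
\end{equation}
For $k=0$ this means that $\sum_jd_j=m$. Therefore $d_j=m$ for exactly one disc, and $d_j=0$ for all the others. Let $z_*$ be the center of that disc.

\smallskip
\emph{Step 4: conclusion.} Let $k\in\{1,2\}$. In \eqref{moments}, replace each zero by the center of the disc which contains it. The difference of the two sums becomes $mz_*^k$. Each term changes by at most $16\eta$, and there are fewer than $3m$ terms. Since $m\geq4$, we obtain
$$
|z_*^k-t_k|\leq64\eta,\qquad k=1,2.
$$
Thus $|z_*|\leq64\eta$. As also $|z_*|\leq4$, we get $2|b_1|\leq64\eta+|z_*|^2\leq320\eta$. This contradicts the choice $\eta=|b_1|/200$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
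By \eqref{poincare}, the numbers $\lambda_n$ are unchanged by a M\"obius map whose pole lies in $\Omega_e\cup\{\infty\}$. We may therefore suppose that some $f\in\Sigma_0$ maps $\{|z|>1\}$ onto $\Omega_e$. Let $|a|>1$. We compose $f$ on the right with an automorphism of $\{|z|>1\}\cup\{\infty\}$ which sends $\infty$ to $a$. We then compose on the left with a M\"obius map, with pole at $f(a)$, so as to obtain a function $f_a\in\Sigma_0$. By the chain rule for the Schwarzian derivative, the coefficient $b_1$ of $f_a$ has modulus $\sigma_f(a)/6$. Lemma \ref{schiffer} and Theorem \ref{grunsky}, applied to $f_a$, give
$$
2\lambda_{n+1}\geq\big(c_0\,\sigma_f(a)/6\big)^{12n+3},\qquad n\geq1,\quad|a|>1.
$$
By \eqref{schwarzian}, $\sup\sigma_f\geq4\lambda_1$. The inequality of the theorem follows, with $c=c_0/3$. Finally, if $\liminf\lambda_n^{1/n}=0$, then $\lambda_1=0$. In that case $G=0$ and $f(z)=z$.
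\end{proof}

\section{Asymptotics}

In this section $\Gamma$ has logarithmic corners of order $\alpha$, and $p=1/\alpha$. Since $\ell(cr)\sim\ell(r)$ as $r\to0$, a dilation does not change the numbers $\kappa_j$. So we may suppose that $\Gamma$ has length $2\pi$.

Fix an integer $M>\alpha$. We say that a bounded function $w\geq0$ on $\Pi$ is \emph{small} if $w=O(y^M)$ outside every neighborhood of $\{s_1,\dots,s_J\}$ and if, for each $j$,
$$
w(s_j+z)=o(\ell(|z|))\,(y/|z|)^M,\qquad z\to0.
$$

\begin{lem}\label{small}
Small functions are negligible.
\end{lem}
\begin{proof}
Away from the points $s_j$, the number of $\Delta_k$ with $w_k>t$ is $O(t^{-1/M})$, which is $o(t^{-p})$. Now consider the $\Delta_k$ at distance about $2^{-l}$ from $s_j$. There are $O(2^i)$ of them of height about $2^{-l-i}$, $i\geq0$. On these, $w\leq a_l2^{-iM}$, where $a_l=o(l^{-\alpha})$. The number of those with $w_k>t$ is therefore $O((a_l/t)^{1/M})$ if $a_l>t$, and zero otherwise. We sum over $l$ and use \eqref{sum} with $q=1/M<p$.
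\end{proof}

To construct $F$ we use a standard almost analytic extension. Choose a complex valued function $\psi\in C_c^\infty(-1,1)$ such that $\int t^k\psi(t)dt=i^k$ for $0\leq k\leq M$. Put $\Psi(t)=\frac12(1+it)\psi(t)$, so that $\int t^k\Psi(t)dt=0$ for $0\leq k<M$. For $z=x+iy\neq0$, define
$$
\chi(z)=\int_{\{t:\ x+yt>0\}}\Psi(t)\,dt.
$$
This function is continuous and homogeneous of degree $0$, and it vanishes for $|x|\geq|y|$.

\begin{lem}\label{beltrami}
The map $F$ of Section 3 can be chosen so that $\mu=O(|y|^M)$ outside every neighborhood of $\{s_1,\dots,s_J\}$, and
\begin{equation}\label{mu}
\mu(s_j+z)=i\kappa_j\,\ell(|z|)\,\chi(z)+o(\ell(|z|))\,(|y|/|z|)^M,\qquad z\to0.
\end{equation}
Moreover,
\begin{equation}\label{angular}
\int_0^\pi\big(\chi(e^{i\vartheta})+\overline{\chi(e^{-i\vartheta})}\big)e^{-2i\vartheta}d\vartheta=-i.
\end{equation}
\end{lem}
\begin{proof}
Put $F_0(x+iy)=\int\gamma(x+yt)\psi(t)dt$. This is a $C^1$ map on the cylinder, and
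$$
\overline\partial F_0(x+iy)=\int\gamma'(x+yt)\Psi(t)\,dt.
$$
On the real axis, $F_0=\gamma$, $\partial F_0=\gamma'$ and $\overline\partial F_0=0$. So $F_0$ is an orientation preserving diffeomorphism of a band around the real axis, and it sends the upper half of the band into $\Omega_i$. By \cite[Theorem II.8.1]{LV}, its restriction to a narrower band extends to a quasiconformal homeomorphism $F$ onto the sphere.

If $[x-|y|,x+|y|]$ contains no $s_j$, Taylor's formula and the vanishing moments of $\Psi$ give
$$
|\overline\partial F_0(x+iy)|\lesssim|y|^M\sup_{|s-x|\leq|y|}|\gamma^{(M+1)}(s)|.
$$
This proves the first assertion. By \eqref{corner}, $\gamma^{(M+1)}(s_j+s)=o(|s|^{-M}\ell(|s|))$. So it also proves \eqref{mu} in the region $|x|\geq2|y|$.

Suppose now that $|x|\leq2|y|$. By \eqref{corner},
$$
\gamma'(s_j+s)=\gamma'(s_j)\big(1+i(\kappa_j^-+\kappa_j\mathbf 1_{\{s>0\}})\ell(|s|)+o(\ell(|s|))\big).
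$$
For $|t|\leq1$, the ratio $\ell(|x+yt|)/\ell(|z|)$ stays bounded as $z\to0$. For each $\delta>0$, it tends to $1$ uniformly on the set where $|x/y+t|\geq\delta$. Since $\int\Psi=0$, we get
$$
\overline\partial F_0(s_j+z)=\gamma'(s_j)\big(i\kappa_j\ell(|z|)\chi(z)+o(\ell(|z|))\big).
$$
As $\partial F_0(s_j+z)\to\gamma'(s_j)$, this proves \eqref{mu}.

Finally, $\chi$ is the $\overline\partial$ derivative of the function $\int(x+yt)_+\psi(t)dt$. In polar coordinates this function has the form $rg(\vartheta)$, with $g(0)=1$ and $g(\pm\pi)=0$. Hence
$$
\chi(e^{i\vartheta})e^{-2i\vartheta}=\tfrac12e^{-i\vartheta}\big(g(\vartheta)+ig'(\vartheta)\big)=\tfrac i2\big(e^{-i\vartheta}g(\vartheta)\big)'.
$$
The integral of this expression is $-i/2$ over $(0,\pi)$ and $i/2$ over $(-\pi,0)$. This gives \eqref{angular}.
\end{proof}

We now introduce the model. For each $j$, define a coordinate $\tau=X+iY$ by
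$$
ie^{-\tau}=2\tan\frac{z-s_j}2.
$$
It maps $\Pi$ conformally onto the strip $|Y|<\pi/2$, minus a point, and $X\to+\infty$ as $z\to s_j$. We write $\phi\,dz=\phi_j\,d\tau$. The map $\phi\mapsto\phi_j$ is unitary from $A^2$ onto the Bergman space of the strip.

Fix a large number $X_0$. Let $a\geq0$ be a smooth function with $a(X)=0$ for $X\leq X_0$ and $a(X)=X^{-\alpha}$ for $X\geq X_0+1$. Our model is the Hankel form
$$
\fb(\phi,\varphi)=\sum_{j=1}^J\kappa_j\int_\RR a(X)\,\phi_j(X)\varphi_j(X)\,dX,\qquad\phi,\varphi\in A^2.
$$

\begin{lem}\label{model}
There is a small function $w$ such that $\big|\int_\Pi\nu\phi^2dA-\fb(\phi,\phi)\big|\leq\langle T_w\phi,\phi\rangle$ for all $\phi\in A^2$.
\end{lem}
\begin{proof}
Put $\vartheta=\pi/2-Y$. As $z\to s_j$ we have
$$
z-s_j=e^{-X+i\vartheta}(1+o(1)),\qquad\ell(|z-s_j|)\sim X^{-\alpha},\qquad\phi^2dA(z)=e^{-2i\vartheta}(1+o(1))\,\phi_j^2\,dXdY,
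$$
where the terms $o(1)$ do not depend on $\phi$. Let
$$
h_j(Y)=i\kappa_j\big(\chi(e^{i\vartheta})+\overline{\chi(e^{-i\vartheta})}\big)e^{-2i\vartheta},\qquad I_j(Y)=\int_\RR a(X)\phi_j(X+iY)^2dX.
$$
The function $h_j$ is supported in $|Y|\leq\pi/4$, and $\int h_j\,dY=\kappa_j$ by \eqref{angular}. By Lemma \ref{beltrami} and the uniform continuity of $\chi$ on the unit circle, there is a small function $w^{(1)}$ such that
$$
\Big|\int_\Pi\nu\phi^2dA-\sum_j\int h_j(Y)I_j(Y)\,dY\Big|\leq\langle T_{w^{(1)}}\phi,\phi\rangle.
$$
The Cauchy--Riemann equations and an integration by parts give $I_j'(Y)=-i\int a'(X)\phi_j(X+iY)^2dX$. Hence
$$
\Big|\int h_j(Y)I_j(Y)\,dY-\kappa_jI_j(0)\Big|\lesssim\iint_{|Y|\leq\pi/4}|a'(X)|\,|\phi_j|^2dXdY.
$$
Since $a'(X)=O(X^{-\alpha-1})$, the function $|a'(X)|\mathbf 1_{\{|Y|\leq\pi/4\}}$, viewed on $\Pi$, is small. This proves the lemma.
\end{proof}

\begin{lem}\label{modelweyl}
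Let $b(\xi)=\xi/\sinh\pi\xi$. Then
$$
\lim_{t\to0^+}t^pn(t,\fb)=\frac1{2\pi}\int_\RR b^p\,d\xi\ \sum_{j=1}^J|\kappa_j|^p.
$$
\end{lem}
\begin{proof}
Define $R_j:A^2\to L^2(\RR)$ by $R_j\phi=a^{1/2}\phi_j|_\RR$. Let $\widehat{\phi_j}$ be the unitary Fourier transform of $\phi_j|_\RR$. By Plancherel's formula,
$$
\|\phi\|^2=\int_\RR|\widehat{\phi_j}(\xi)|^2\int_{-\pi/2}^{\pi/2}e^{-2\xi Y}dY\,d\xi=\int_\RR|\widehat{\phi_j}(\xi)|^2\frac{d\xi}{b(\xi)}.
$$
Hence $R_jR_j^*=a^{1/2}(X)\,b(D)\,a^{1/2}(X)$. This operator has the same nonzero eigenvalues as $b^{1/2}(D)a(X)b^{1/2}(D)$. After a Fourier transform, Theorem \ref{weyl} gives
\begin{equation}\label{onepoint}
t^pn(t,R_jR_j^*)\to\frac1{2\pi}\int_\RR b^p\,d\xi.
\end{equation}

Next, let $i\neq j$. In the unit disc, the half line $\{X\geq X_0,\ Y=0\}$ attached to $s_j$ is a short radial segment $L_j$ which ends at $e^{is_j}$. Up to bounded factors, $R_iR_j^*$ is the integral operator from $L^2(L_j)$ to $L^2(L_i)$ whose kernel is the Bergman kernel $\pi^{-1}(1-z\overline\zeta)^{-2}$. This kernel is smooth on the product of the two closed segments. So the singular values of $R_iR_j^*$ decay faster than any power of $n$.

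Let $\mathcal C$ be complex conjugation on $L^2(\RR)$. The antilinear operator of $\fb$ is $\sum_j\kappa_jB_j$, where $B_j=R_j^*\mathcal CR_j$. Since $b$ is real and even, $\mathcal C$ commutes with $R_jR_j^*$. Thus $B_j^2=(R_j^*R_j)^2$. For $i\neq j$, the singular values of $B_iB_j=R_i^*\mathcal C(R_iR_j^*)\mathcal CR_j$ decay faster than any power of $n$.

Fix a conjugation $\mathcal J$ on $A^2$ and consider the linear operators $H_j=\kappa_j\mathcal JB_j$. We have $s_n(H_j)=|\kappa_j|s_n(R_jR_j^*)$ and $s_n(\sum_jH_j)=s_n(\fb)$. Moreover,
$$
H_i^*H_j=\kappa_i\kappa_jB_iB_j,\qquad H_iH_j^*=\kappa_i\kappa_j\mathcal JB_iB_j\mathcal J.
$$
The lemma now follows from \eqref{onepoint} and Theorem \ref{orth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{beltrami}, $\mu_*(s_j+z)\lesssim\ell(|z|)(y/|z|)^M$ near each $s_j$, and $\mu_*=O(y^M)$ elsewhere. So $\mu_*^2$ is small, hence negligible by Lemma \ref{small}. Lemmas \ref{small}, \ref{model} and \ref{modelweyl} show that the other hypotheses of Theorem \ref{transfer} hold. That theorem gives the stated limit.
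\end{proof}

\section{An example}

Let $\alpha>0$, and let $\Gamma$ be the curve given in polar coordinates by
$$
r(t)=1+|\sin(t/2)|\,\Big(\log\frac{e}{|\sin(t/2)|}\Big)^{-\alpha},\qquad|t|\leq\pi,
$$
with $r(0)=1$. It is of class $C^1$, and it is analytic except at $t=0$. As $t\to0^\pm$,
$$
r'(t)=\pm\tfrac12\ell(|t|)(1+o(1)),\qquad r^{(k+1)}(t)=O\Big(\frac{\ell(|t|)}{|t|^k\log(1/|t|)}\Big),\quad k\geq1.
$$
The tangent angle is $\theta=t+\pi/2-\arctan(r'/r)$. The speed $\sqrt{r^2+r'^2}$ tends to $1$, and its derivative of order $k$ is $O(|t|^{-k})$. So \eqref{corner} holds at a single point, with $\kappa^\pm=\mp1/2$. Theorem \ref{main2} gives
$$
\lambda_n\sim\Big(\frac1{2\pi}\int_\RR\Big(\frac\xi{2\sinh\pi\xi}\Big)^{1/\alpha}d\xi\Big)^\alpha\,\frac1{n^{\alpha}}.
$$
We have $\int_\RR\frac{\xi}{\sinh\pi\xi}d\xi=\frac12$ and $\int_\RR\frac{\xi^2}{\sinh^2\pi\xi}d\xi=\frac1{3\pi}$. In particular,
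$$
\lambda_n\sim\frac1{8\pi n}\quad\text{if }\alpha=1,\qquad\qquad\lambda_n\sim\frac1{2\pi\sqrt{6n}}\quad\text{if }\alpha=\frac12.
$$

\end{document}
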